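\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the signless Laplacian spectral Tur\'an theorem
for $t$-color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $t$-color-critical graph with $\chi(F)=r+1\ge 4$, and let $n$ be
large. By a theorem of Simonovits, $K_{t-1}\vee T_{n-t+1,r}$ has more edges
than any other $F$-free graph of order $n$. Zheng, Li and Li conjectured the
same for the signless Laplacian spectral radius, and Chen, Jin, Zhang and Zheng
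recently proved it. We give a short new proof. A rounding argument turns the
edge bound into an inequality of Motzkin--Straus type with bounded error, and
one application of this inequality determines every entry of the Perron vector
asymptotically. No spectral stability theorem, or any other result of spectral
extremal graph theory, is assumed.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$, the symbols $e(G)$,
$\delta(G)$, $\chi(G)$ and $\overline{G}$ stand for its number of edges,
minimum degree, chromatic number and complement, and $G[U]$ is its subgraph
induced by $U\subseteq V(G)$. We use $G_1\cup G_2$ for the disjoint union of
two graphs and $G_1\vee G_2$ for their join. The complete $r$-partite graph
with parts of sizes $n_1,\ldots,n_r$ is written $K_r(n_1,\ldots,n_r)$. When
these sizes sum to $n$ and differ by at most one, it is the \emph{Tur\'an
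graph} $T_{n,r}$.

A graph with no subgraph isomorphic to $F$ is \emph{$F$-free}, and $\ex(n,F)$
is the largest number of edges in such a graph of order $n$. Tur\'an's
theorem~\cite{Turan} gives $\ex(n,K_{r+1})=e(T_{n,r})$. Simonovits extended it
to the following class.

\begin{definition}\label{def:critical}
Let $t\ge1$. A graph $F$ with $\chi(F)=r+1$ is \emph{$t$-color-critical} if
\begin{enumerate}
\item[(i)] no deletion of $t-1$ vertices makes $F$ $r$-colorable, and
\item[(ii)] $V(F)$ can be split into $r$ classes so that the edges inside
classes are $t$ disjoint edges, all in the same class.
\end{enumerate}
\end{definition}

The case $t=1$ gives the usual \emph{color-critical} graphs.

\begin{theorem}[\cite{Sim1974}]\label{thm:Sim}
Let $t\ge1$ and $r\ge2$, and let $F$ be $t$-color-critical with $\chi(F)=r+1$.
For all large $n$, the only $F$-free graph with $n$ vertices and $\ex(n,F)$
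edges is $K_{t-1}\vee T_{n-t+1,r}$.
\end{theorem}

Let $A(G)$ be the adjacency matrix of $G$ and $D(G)$ the diagonal matrix of its
degrees. The \emph{signless Laplacian spectral radius} $q(G)$ is the largest
eigenvalue of $Q(G)=D(G)+A(G)$. For $r\ge3$, He, Jin and Zhang~\cite{HJZ}
showed that $T_{n,r}$ is the only maximizer of $q$ among $K_{r+1}$-free graphs
of order $n$. Zheng, Li and Li~\cite{ZLL} extended this, for large $n$, to all
color-critical graphs of chromatic number $r+1$. They conjectured that
Theorem~\ref{thm:Sim} has a similar analogue for every $t\ge2$. Chen, Jin,
Zhang and Zhang~\cite{CJZZhang} proved that the maximizers of $q$ are
edge-extremal whenever $\ex(n,F)=e(T_{n,r})+O(1)$ and $n$ is large, but this
hypothesis fails for $t\ge2$. The case $F=tK_{r+1}$ of the conjecture was
settled by Zhao, You and Zeng~\cite{ZYZ}, and the general case by Chen, Jin,
Zhang and Zheng~\cite{CJZZheng}.

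\begin{theorem}[\cite{CJZZheng}]\label{thm:main}
Let $t\ge1$ and $r\ge3$, and let $F$ be $t$-color-critical with $\chi(F)=r+1$.
For all large $n$, every $F$-free graph $G$ of order $n$ satisfies
\[
q(G)\le q(K_{t-1}\vee T_{n-t+1,r}),
\]
with equality exactly when $G\cong K_{t-1}\vee T_{n-t+1,r}$.
\end{theorem}

The proof in~\cite{CJZZheng} draws on the signless Laplacian versions of the
Erd\H{o}s--Stone--Simonovits theorem~\cite{ZLS} and of the stability
theorem~\cite{ZLF}. Assuming a lower bound on the least Perron entry, it
refines a stability partition, extracts large sets of symmetric vertices and
symmetrizes them. The assumed bound is then established by induction on $n$.

The purpose of this paper is to give a proof that needs none of these steps.
As in~\cite{CJZZheng}, it is enough to treat the graphs
\[
F_{s,t}=\bigl(tK_2\cup\overline{K}_{s-2t}\bigr)\vee T_{s(r-1),r-1},
\]
obtained from $K_r(s,\ldots,s)$ by adding $t$ disjoint edges to one part. Note
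that $F_{s,t}$ is $t$-color-critical, since it has chromatic number $r+1$ and
contains $t$ disjoint copies of $K_{r+1}$.

\begin{theorem}[\cite{CJZZheng}]\label{thm:main1}
Let $r\ge3$ and $1\le t\le s/2$, and let $n$ be large. If $G$ is an
$F_{s,t}$-free graph of order $n$ with $q(G)\ge q(K_{t-1}\vee T_{n-t+1,r})$,
then $G\cong K_{t-1}\vee T_{n-t+1,r}$.
\end{theorem}

By Definition~\ref{def:critical}(ii), the graph $F$ of Theorem~\ref{thm:main}
is a subgraph of $F_{s,t}$ for $s=|V(F)|$. Hence Theorem~\ref{thm:main1}
implies Theorem~\ref{thm:main}.

\paragraph{Our approach.}
We first extend the edge bound to graphs with weighted vertices
(Lemma~\ref{lem:weighted}). Taking the Perron vector as the weights and
completing a square, we find that, after scaling, $t-1$ of its entries are
close to $r/(r-2)$ and all others are close to $1$. The same computation shows
that those $t-1$ vertices have boundedly many non-neighbors. The rest of the
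graph then has large minimum degree and avoids a color-critical graph, so it is
$r$-partite.

Two classical results are used, and neither involves eigenvalues. One is a
minimum degree theorem of Erd\H{o}s and Simonovits (Theorem~\ref{thm:ES}). The
other is the value of $\ex(n,F_{s,t})$ in Theorem~\ref{thm:Sim}, which we need
only up to an additive constant. For completeness, the appendix gives a short
direct proof of this weak form.

Lemma~\ref{lem:weighted} combines two known ideas. Moving weight between
non-adjacent vertices goes back to Motzkin and Straus~\cite{MS}; for weights in
$[0,1]$ it is an instance of the pipage rounding of Ageev and
Sviridenko~\cite{AS}. Sampling vertices according to a Perron vector and
applying an edge bound to the sample was used by Liu~\cite[Section~5]{Liu} for
the adjacency matrix. Sampling alone can lose a term of order $n$, which is as
large as the effect of the $t-1$ dominating vertices. Moving the weight first
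reduces the loss to a constant.

\paragraph{Organization.}
Section~2 contains the preliminary facts and the statement of the key step,
Lemma~\ref{lem:key}. We prove that lemma in Section~3 and deduce
Theorem~\ref{thm:main1} in Section~4.

\section{Preliminaries}

From now on, $r\ge3$ and $1\le t\le s/2$ are fixed. All constants, including
those implied by $O(\cdot)$, depend only on $r,s,t$. Put
\[
F=F_{s,t},\qquad k=t-1,\qquad N=n-k,\qquad H_n=K_k\vee T_{N,r},\qquad
\gamma=1-\frac2r,\qquad c=\frac1\gamma .
\]
Thus $\gamma\ge1/3$ and $c>1$. We write $d(v)$ for the degree of a vertex $v$
and $d_U(v)$ for the number of its neighbors in a set $U$.

Theorem~\ref{thm:Sim} will be used only through the estimate
\begin{equation}\label{eq:ex}
\ex(n,F)\le e(H_n)+O(1).
\end{equation}
For a complete multipartite graph $K$ of order $m$, the number $m^2-2e(K)$ is
the sum of the squares of the part sizes. So $m^2-2e(H_m)\ge(m-k)^2/r$, and
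\eqref{eq:ex} gives a constant $C_0$ such that
\begin{equation}\label{eq:edge}
m^2-2\,\ex(m,F)\ge\frac{(m-k)^2}{r}-C_0\qquad\text{for all integers }m\ge0.
\end{equation}

The second classical result is the following. All that matters here is that
$\frac{3r-4}{3r-1}<1-\frac1r$.

\begin{theorem}[\cite{ES}]\label{thm:ES}
Let $F'$ be a color-critical graph with $\chi(F')=r+1$, and let
$\varepsilon>0$. If $m$ is large in terms of $F'$ and $\varepsilon$, then every
$F'$-free graph of order $m$ with minimum degree at least
$\bigl(\frac{3r-4}{3r-1}+\varepsilon\bigr)m$ is $r$-partite.
\end{theorem}

Given a graph $G$ of order $n$, let $B=J-A(G)$, where $J$ is the all-ones
matrix. For a real vector $\bx$ indexed by $V(G)$, set
\[
\sigma(\bx)=\sum_{v\in V(G)}x_v,\qquad
\Lambda(\bx)=\sum_{uv\in E(\overline G)}(x_u-x_v)^2 .
\]
The Laplacian $L(G)=D(G)-A(G)$ satisfies $L(G)+L(\overline G)=nI-J$. Hence
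$Q(G)=2A(G)+L(G)=nI+J-2B-L(\overline G)$, that is,
\begin{equation}\label{eq:id}
\bx^TQ(G)\bx=n\|\bx\|^2+\sigma(\bx)^2-2\bx^TB\bx-\Lambda(\bx).
\end{equation}

The next two facts about $H_n$ are known from~\cite{ZYZ}, and we include their
proofs. For $t=1$, the concavity argument in the second one can also be found
in~\cite[Lemma~2.2]{LLW}.

\begin{lem}\label{lem:lower}
$q(H_n)\ge n+\gamma N+kc-O(1/n)$.
\end{lem}

\begin{proof}
Let $\bz$ equal $c$ on $K_k$ and $1$ on $T_{N,r}$. In $H_n$ we have
$\Lambda(\bz)=0$, $\sigma(\bz)=N+kc$ and $\bz^TB\bz=N^2/r+O(1)$. By
\eqref{eq:id} and $\gamma c=1$,
\[
q(H_n)-n\ge\frac{\sigma(\bz)^2-2\bz^TB\bz}{\|\bz\|^2}
=\frac{\gamma N^2+2kcN+O(1)}{N+kc^2}=\gamma N+kc+O(1/n).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:balance}
Let $n$ be large, and let $G$ be a graph of order $n$ that becomes $r$-partite
when some $k$ vertices are deleted. If $G\not\cong H_n$, then $q(G)<q(H_n)$.
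\end{lem}

\begin{proof}
The graph $G$ is a spanning subgraph of some $K=K_k\vee K_r(n_1,\ldots,n_r)$
with all $n_i\ge1$. As $K$ is connected, the Perron--Frobenius theorem gives
$q(G)<q(K)$ unless $G=K$. So it suffices to show that $q(K)<q(H_n)$ when
$K\not\cong H_n$.

Let $\mu=q(H_n)-n$, which is positive by Lemma~\ref{lem:lower}. View $K$ as a
complete $(k+r)$-partite graph, and put $y_v=1/(\mu+2m)$ if $v$ lies in a part
of size $m$. Then
\[
(Q(K)\by)_v=(n-2m)y_v+\sigma(\by)=q(H_n)y_v+\sigma(\by)-1 .
\]
Taking the inner product with a positive eigenvector for $q(K)$ shows that
$q(K)-q(H_n)$ has the same sign as
\[
\sigma(\by)-1=\frac{k}{\mu+2}+\sum_{i=1}^r\frac{n_i}{\mu+2n_i}-1 .
\]
In particular, this expression is zero when the $n_i$ differ by at most one.
Since $m\mapsto m/(\mu+2m)$ is strictly concave for $m\ge0$, it is negative for
all other positive integers $n_i$ with sum $N$.
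\end{proof}

The key step is the following lemma.

\begin{lem}\label{lem:key}
There is a positive integer $M$ such that the following holds for all large
$n$. Every $F$-free graph $G$ of order $n$ with $q(G)\ge q(H_n)$ has a
partition $V(G)=W\cup U$ with $|W|=k$ such that
\begin{enumerate}
\item[(a)] at most $M$ vertices of $U$ have a non-neighbor in $W$;
\item[(b)] $\delta(G[U])\ge(1-1/r)n-M\sqrt n$.
\end{enumerate}
\end{lem}

\section{Proof of Lemma~\ref{lem:key}}

We begin with the weighted form of \eqref{eq:edge}.

\begin{lem}\label{lem:weighted}
Let $G$ be an $F$-free graph on $\{1,\ldots,n\}$, where $n\ge t$, and let
$x_1\ge\cdots\ge x_n\ge0$. Then, with $C=C_0+rs$,
\[
\bx^TB\bx\ge\frac1r(x_t+\cdots+x_n)^2-Cx_t^2 .
\]
\end{lem}

\begin{proof}
The entries of $B$ are nonnegative. So the case $x_t=0$ is trivial, and
otherwise we may lower $x_1,\ldots,x_k$ to $x_t$ and rescale to make $x_t=1$.
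It therefore suffices to prove that
\begin{equation}\label{eq:cube}
\bp^TB\bp\ge\frac{(\sigma(\bp)-k)^2}{r}-C\qquad\text{for all }\bp\in[0,1]^n .
\end{equation}

Call a vertex $v$ \emph{fractional} if $0<p_v<1$. Suppose that two distinct
fractional vertices $u,v$ are non-adjacent, and replace $(p_u,p_v)$ by
$(p_u+\theta,p_v-\theta)$. This preserves $\sigma(\bp)$, and $\bp^TB\bp$ is an
affine function of $\theta$ because $B_{uu}-2B_{uv}+B_{vv}=0$. Move $\theta$ in
a direction in which this function does not increase, until $u$ or $v$ stops
being fractional. By repeating this step, we may assume that the fractional
vertices form a clique. Since $|V(F)|=rs$, there are then fewer than $rs$ of
them.

Now form a random set $S$ by including each vertex $v$ independently with
probability $p_v$. Then
\[
\E\bigl(|S|^2-2e(G[S])\bigr)=\E\sum_{u,v\in S}B_{uv}
=\bp^TB\bp+\sum_v p_v(1-p_v)\le\bp^TB\bp+rs .
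\]
Since $G[S]$ is $F$-free, \eqref{eq:edge} and convexity show that the left-hand
side is at least
\[
\frac{\E\bigl((|S|-k)^2\bigr)}{r}-C_0\ge\frac{(\sigma(\bp)-k)^2}{r}-C_0 .
\]
This proves \eqref{eq:cube}.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:key}}]
Let $\bx$ be a nonnegative eigenvector of $Q(G)$ for $q=q(G)$. Label the
vertices so that $x_1\ge\cdots\ge x_n$, and set $W=\{1,\ldots,k\}$ and
$U=\{t,\ldots,n\}$. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:q}
q-n\ge\gamma N+kc-O(1/n)\ge n/4 .
\end{equation}
The eigenequation gives $(q-d(v))x_v\le\sigma(\bx)$, so
$x_v\le4\sigma(\bx)/n$ for every $v$. For large $n$, the entries on $U$ thus
sum to at least $\sigma(\bx)/2$. Scale $\bx$ so that
\[
\sum_{u\in U}x_u=|U|=N .
\]
Then $\sigma(\bx)\le2N$ and every entry is at most $8$. Hence
$a:=\sum_{w\in W}x_w\le8k$ and $N\le\|\bx\|^2\le64n$, where the lower bound is
the Cauchy--Schwarz inequality on $U$.

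We estimate $(q-n)\|\bx\|^2$ from both sides. By \eqref{eq:id} and
Lemma~\ref{lem:weighted},
\begin{equation}\label{eq:up}
(q-n)\|\bx\|^2+\Lambda(\bx)\le(N+a)^2-\frac2rN^2+2Cx_t^2
=\gamma N^2+2aN+O(1).
\end{equation}
Let $\bz$ equal $c$ on $W$ and $1$ on $U$. Then
\[
\|\bx\|^2=\|\bx-\bz\|^2+2\bx^T\bz-\|\bz\|^2=\|\bx-\bz\|^2+N+2ca-kc^2 .
\]
Using \eqref{eq:q}, the bounds on $\|\bx\|^2$ and $\gamma c=1$, we get
\begin{equation}\label{eq:down}
(q-n)\|\bx\|^2\ge\gamma N\|\bx\|^2+kcN-O(1)
=\gamma N\|\bx-\bz\|^2+\gamma N^2+2aN-O(1).
\end{equation}
Comparing \eqref{eq:up} with \eqref{eq:down} yields
\begin{equation}\label{eq:square}
\gamma N\|\bx-\bz\|^2+\Lambda(\bx)=O(1).
\end{equation}
Both terms on the left are nonnegative. Therefore $\Lambda(\bx)=O(1)$, and
$x_v=z_v+O(n^{-1/2})$ for every vertex $v$.

For large $n$, each non-adjacent pair $w\in W$, $u\in U$ contributes at least
$(c-1)^2/2$ to $\Lambda(\bx)$. So there are $O(1)$ such pairs, which gives (a).
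For $u\in U$, the bound $q\le2n$ and the eigenequation give
\[
q+O(\sqrt n)=qx_u=\sum_{v:\,uv\in E(G)}(x_u+x_v)=2d_U(u)+O(\sqrt n).
\]
Since $q\ge2(1-1/r)n-O(1)$ by \eqref{eq:q}, this gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main1}}]
Let $G$ be an $F$-free graph of large order $n$ with $q(G)\ge q(H_n)$, and take
$M$, $W$ and $U$ from Lemma~\ref{lem:key}. We claim that $G[U]$ is
$F_{s+M,1}$-free.

Otherwise $G[U]$ contains $K_r(s+M,\ldots,s+M)$ together with an edge $uv$ in
its first part. By Lemma~\ref{lem:key}(a), we can shrink each part to $s$
vertices, keeping $u$ and $v$, so that every remaining vertex other than $u,v$
is adjacent to all of $W$. The first part has $s-2\ge2k$ vertices besides $u$
and $v$. Replace $k$ of them by the vertices of $W$, and match $W$ to $k$ of
the others. The new first part is completely joined to the other parts, and
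together with $uv$ it contains $k+1=t$ disjoint edges. This is a copy of $F$ in
$G$, which proves the claim.

The graph $F_{s+M,1}$ is color-critical, has chromatic number $r+1$ and does
not depend on $n$. By Lemma~\ref{lem:key}(b) and Theorem~\ref{thm:ES}, $G[U]$
is $r$-partite. As $|W|=k$ and $q(G)\ge q(H_n)$, Lemma~\ref{lem:balance} gives
$G\cong H_n$.
\end{proof}

\section*{Appendix. A direct proof of \eqref{eq:ex}}

A reader who accepts Theorem~\ref{thm:Sim} may skip this appendix. The argument
is a simple form of the progressive induction of Simonovits~\cite{Sim1968}.

Put $\varepsilon=1/(8rt)$ and $\ell=t(2/\varepsilon)^r$. Fix $m$ large in terms
of $r,s,t$, and let $G$ be an $F$-free graph of large order $n$ with $\ex(n,F)$
edges. The Erd\H{o}s--Stone theorem~\cite{EStone} says that
$\ex(n,K_r(m,\ldots,m))=e(T_{n,r-1})+o(n^2)$. Since $e(G)\ge e(T_{n,r})$, the
graph $G$ contains $K_r(m,\ldots,m)$, say with parts $V_1,\ldots,V_r$. We shall
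find an $r$-clique whose degrees sum to at most $(r-1)n+k$. Deleting it gives
\[
\ex(n,F)-\ex(n-r,F)\le(r-1)n+k-\binom r2=e(H_n)-e(H_{n-r})
\]
for all large $n$, and \eqref{eq:ex} follows.

Let $S$ be the set of vertices $v$ with $d_{V_i}(v)\ge\varepsilon m$ for all
$i$. Let $X_i$ be the set of those with $d_{V_i}(v)<\varepsilon m$ and
$d_{V_j}(v)>(1-2\varepsilon)m$ for all $j\ne i$. Any $2t$ vertices of
$V_i\cup X_i$ have at least $(1-4t\varepsilon)m\ge s$ common neighbors in each
$V_j$ with $j\ne i$. As $G$ is $F$-free, $G[V_i\cup X_i]$ has no $t$ disjoint
edges, so it has a vertex cover $R_i$ with $|R_i|\le2k$.

Choose $u_i\in V_i\setminus R_i$ uniformly and independently. Then
$Z=\{u_1,\ldots,u_r\}$ is a clique, and a given vertex $v$ is adjacent to $u_i$
with probability $d_{V_i}(v)/m+O(1/m)$. With $g(v)=d_Z(v)-(r-1)$, the degrees
in $Z$ sum to $(r-1)n+\sum_vg(v)$. So it suffices to show that
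$\E\sum_vg(v)<k+1$. There are three kinds of vertices.
\begin{itemize}
\item If $v\in X_i$, then $\E g(v)$ is at most the probability that $v$ is
adjacent to $u_i$. This is at most $2\varepsilon$, and is zero unless
$v\in R_i$. These vertices contribute at most $4rk\varepsilon<1/2$ in total.

\item If $v\notin S\cup X_1\cup\cdots\cup X_r$, then
$d_{V_i}(v)<\varepsilon m$ and $d_{V_j}(v)\le(1-2\varepsilon)m$ for some
$i\ne j$. Hence $\E g(v)\le-\varepsilon+O(1/m)<0$.

\item Take $S'\subseteq S$ of size $\min\{|S|,\ell\}$, and let $Y$ count the
vertices of $S'$ adjacent to all of $Z$. Since
$F\subseteq\overline K_t\vee K_r(s,\ldots,s)$, any $t$ vertices have fewer than
$s$ common neighbors in some $V_i$. Thus $\Pr(Y\ge t)=O(1/m)$, and so
$\E Y\le k+1/2<t$. Each vertex of $S'$ contributes at least
$(\varepsilon/2)^r=t/\ell$ to $\E Y$, which forces $|S'|<\ell$. Hence $S'=S$
and $\E\sum_{v\in S}g(v)\le\E Y\le k+1/2$.
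\end{itemize}
The three contributions add up to less than $k+1$, as required.\qed

\end{document}
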